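\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Sharp Interface Limit on Surfaces with Conical Singularities]
{The Sharp Interface Limit\\ of the Allen-Cahn Equation\\ on Surfaces with Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

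\begin{abstract}
We study the Allen-Cahn equation on a closed surface with conical points as the
width of the interface tends to zero. If all cone angles are at most $4\pi$, the
solutions converge for all times to a level set flow by curvature. This flow is
uniquely determined by a law at the conical points and does not depend on the
double well potential. The result covers the Neumann problem in arbitrary polygons.

The bound $4\pi$ is sharp. As soon as one angle exceeds it, a modification of the
potential near its local maximum changes the limit for an open set of initial data.
\end{abstract}
\maketitle

\section{Introduction}
The Allen-Cahn equation is the basic diffuse interface model for the motion of the
boundary between two phases of a material. We take it in the scaling
\begin{equation}\label{AC}
\partial_tu_\eps-\Delta u_\eps+\eps^{-2}W'(u_\eps)=0,\qquad u_\eps(0)=u_0,
\end{equation}
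where $\eps$ is the width of the interface and $u_0$ is continuous with values in
$[-1,1]$. By a \emph{potential} $W$ we mean a smooth function on $\R$ with
$W(\pm1)=0$ and exactly three critical points, all nondegenerate: minima at $\pm1$
and a maximum at $0$.

On smooth spaces the interface moves by mean curvature in the limit $\eps\to0$,
whatever the potential. See Chen \cite{Ch} for smooth interfaces, and Evans, Soner
and Souganidis \cite{ESS}, Ilmanen \cite{Il}, and Barles and Souganidis \cite{BS}
for results valid for all times. The Neumann problem in smooth domains is treated
in \cite{KKR,BDL}.

Roidos and Schrohe \cite{RS} solved the Allen-Cahn and Cahn-Hilliard equations on
manifolds with conical points, with the aim of seeing how the singularities affect
the solution. Their work was continued in \cite{Ve,LR1,LR2}, always for fixed $\eps$.
Grieser, Held, Uecker and Vertman \cite{GHUV} proved $\Gamma$-convergence of the
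energy on such spaces and proposed to carry over the theorem of \cite{ESS} as well.
Curve shortening on conic surfaces was studied by Ma \cite{Ma} and by Roidos and
Savas-Halilaj \cite{RSH}; in \cite{RSH} the curves stay fixed at the singular points.
These works leave open what a diffuse interface does when it runs into a conical point.

We answer this question for closed surfaces $M$ which near each conical point, or
\emph{tip}, carry the metric $dr^2+r^2d\theta^2$, $\theta\in\R/\alpha\Z$.
The answer depends on the cone angles $\alpha$.
\begin{enumerate}
\item[(A)] \emph{If all cone angles are at most $4\pi$, the full theorem of
\cite{ESS} holds.} Every $\varphi\in C(M)$ is the initial value of a unique level set
flow $v$ obeying a certain law at the tips. For every potential and every $c$,
the solutions with $\sgn u_0=\sgn(\varphi-c)$ converge to $\sgn(v-c)$ on
$\{v\ne c\}$, for all times (Theorem \ref{main1}).
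\item[(B)] \emph{If one cone angle exceeds $4\pi$, no such theorem can hold.}
For every potential $W_0$ there is a potential $W$, equal to $W_0$ outside a small
neighborhood of $0$, such that for an open set of initial data the two families of
solutions converge to opposite phases on an open subset of space-time
(Theorem \ref{main2}).
\end{enumerate}
Doubling a polygon produces cone angles below $4\pi$, so (A) includes the Neumann
problem in polygons with reentrant corners. In (B) the potentials can be rescaled
to have the same surface tension. The limit of the gradient flows is then not
determined by the $\Gamma$-limit of the energies.

Here is the reason for the threshold. A curve which meets a tip with $\alpha>2\pi$
stays there while the angles on both of its sides exceed $\pi$. When a second curve
arrives, the two may or may not reconnect, and this is decided on the scale $\eps$.
For $\alpha\le4\pi$ a balance of forces shows that they always do. For $\alpha>4\pi$
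there is room between them for a sector of angle greater than $2\pi$. In such a
sector harmonic functions grow like $r^\nu$ with $\nu<1/2$, and the resulting
pressure can keep the curves apart.

The balance of forces is a Hamiltonian identity in the spirit of Gui \cite{Gu}.
We evaluate it with the following theorem, where $\sigma=\int_{-1}^1\sqrt{2W}$.

\begin{theorem}[Hutchinson and Tonegawa \cite{HT}, Theorem 1]\label{HT}
Let $|u_k|\le1$ solve $\eps_k^2\Delta u_k=W'(u_k)$ on a flat surface, with
$\eps_k\to0$, and let $\ee_k=\eps_k|\nabla u_k|^2/2+W(u_k)/\eps_k$ be bounded in
$L^1_{loc}$. Then there is a stationary integral $1$-varifold, with weight $\mu$
and unit tangent $\tau$, such that along a subsequence
$$\ee_k\to\sigma\mu,\qquad
\ee_k\,g-\eps_k\,du_k\otimes du_k\to\sigma\,\tau\otimes\tau\,\mu$$
as measures. The sets $\{|u_k|\le1/2\}$ converge locally to the support of $\mu$,
and $u_k\to\pm1$ locally uniformly off this support. Almost everywhere, the
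multiplicity is odd on the reduced boundary of the limit phases and even elsewhere.
\end{theorem}

The other main ingredient of (A) is a comparison principle. The usual proof fails,
since two flows which are initially disjoint can meet at a tip. We measure their
distance in the cylindrical metric $r^{-2}g$, following the idea of Ilmanen's
localized avoidance principle, see \cite[Appendix C]{CCMS}. We then exclude a sudden
collapse of this distance by classifying pairs of ancient flows on the cone.
The potential in (B) is chosen to imitate the area-Dirichlet functional of \cite{ACKS}.

Section 2 provides barriers and the basic properties of limit flows. The law at the
tips is derived in Section 3. Section 4 contains the comparison principle and the
proof of (A), and Section 5 the proof of (B).

\section{Notation and Preliminary Results}
\subsection{Surfaces and sectors}
Let $M^\circ$ be the complement of the tips, on which the metric $g$ is smooth.
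We extend $r$ to a smooth positive function on $M^\circ$. We write $C_\alpha$ for
the infinite cone without its tip $o$, and $B_\rho=\{0<r<\rho\}$.
The \emph{direction} of a point is its coordinate $\theta$, and a \emph{sector} is
the set of points with direction in a given arc. A sector is \emph{narrow} if its
angle is less than $\pi$ and \emph{wide} if its angle exceeds $\pi$. On sectors of
angle less than $2\pi$ we use flat coordinates $(x_1,x_2)$.

As in \cite{RS}, solutions are bounded near the tips. Thus $u_\eps$ is the solution
given by the Friedrichs extension of $\Delta$. It is continuous on $M$, smooth on
$M^\circ$ for $t>0$, and takes values in $[-1,1]$. Bounded sub- and supersolutions
can be compared without any condition at the tips, as one sees by adding a small
multiple of $e^{Ct}\log(C/r)$.

Near a tip with $\alpha\le2\pi$ we always lift all objects to the $j$-fold branched
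cover, where $j$ is minimal with $j\alpha>2\pi$. Then $j\alpha\le4\pi$, and solutions
lift to solutions. \emph{In all local statements we therefore assume $\alpha>2\pi$.}

\subsection{Barriers}
The results of this subsection have counterparts for the other phase, obtained on
replacing $u$ by $-u$ and $W(u)$ by $W(-u)$.

\begin{lemma}\label{gen}
Let $Z$ be a compact subset of an open set $O\subset M$, and let $\eta>0$. There is
a $C$ such that, for small $\eps$, the inequality $u_\eps(t)\le-\eta$ on $O$ implies
$u_\eps(t+C\eps^2|\log\eps|)\le-1+\eps^2$ on $Z$.
\end{lemma}
\begin{proof}
Choose a smooth $f$, constant near the tips, with $f=-1$ on $Z$ and $f=0$ outside
$O$. Let $Y'=-W'(Y)$, $Y(0)=-\eta$. For large $L$, the minimum of $1$ and
$Y(t/\eps^2)+2\exp(Lt/\eps^2+f/\eps)$ is a supersolution, and $Y\to-1$ exponentially.
\end{proof}

Let $q'=\sqrt{2W(q)}$, $q(0)=0$, be the standing wave. Fix $z_0\ge1$ such that $W''$
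is positive on the closure of $q(\{|z|\ge z_0\})$. Fix smooth functions
$\chi,\zeta:\R\to[0,1]$ with $\chi=0$ for $|z|\le z_0$, $\chi=1$ for $|z|\ge z_0+1$,
$\zeta=1$ on $[-\frac12,\frac12]$, and $\zeta$ supported in $]-1,1[$.

\begin{lemma}\label{barrier}
For $0<\delta<1$ there are $c,K>0$ such that the following holds for small $\eps$.
Let $d$ be the signed distance from a moving curve. Assume that in the layer
$\{|d|\le\delta r\}$ the function $d$ is smooth and
\begin{equation}\label{layer}
r\ge K\eps,\qquad d_t-\Delta d\ge\delta(1+\eps^2r^{-3}),\qquad
|d_t|+|\Delta d|\le(\delta r)^{-1}.
\end{equation}
Put $b=c\eps\big(1+\eps^2(r^2+K^2\eps^2)^{-3/2}\big)$ and
$$\bar u=\sgn d+\zeta\Big(\frac d{\delta r}\Big)\big(q(d/\eps)-\sgn d\big)+\chi(d/\eps)\,b$$
in the layer, $\bar u=\sgn d+b$ outside. Then $\bar u$ is a supersolution of
\eqref{AC}. The constants $c,K$ involve $W$ only through the profile on $|z|\ge z_0$
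and the behavior of $W$ near the corresponding values.
\end{lemma}
\begin{proof}
Write $\cL u=\eps^2(u_t-\Delta u)+W'(u)$, $z=d/\eps$, and let $u^0$ be $\bar u$
without the term containing $b$. We take $K\ge2(z_0+1)/\delta$. Where $\zeta=1$,
$$\cL u^0=\eps q'(z)(d_t-\Delta d)\ge\delta q'(z)\,b/c.$$
Elsewhere $|z|\ge z_0+1$ and $|\cL u^0|\le Ce^{-r/C\eps}$, with $\cL u^0=0$ outside the
layer. For $|z|\le z_0$ we have $\bar u=u^0$. For $z_0\le|z|\le z_0+1$ we have
$|\cL\bar u-\cL u^0|\le Cb$, which is absorbed if $c$ is small. In the remaining
region $W''\ge c_W>0$ and $\eps^2|\Delta b|\le C(K^{-2}+\eps^2)b$, so that
$\cL\bar u-\cL u^0\ge c_Wb/2$. In the layer $b\ge c\eps^3(2r)^{-3}$, and this dominates
$Ce^{-r/C\eps}$ if $K$ is large.
\end{proof}

For small $\eps$ we have $\bar u\ge-1+c\eps$ everywhere, and $\bar u\ge1$ where $d$
exceeds a fixed positive number. Hence $u_\eps\le\bar u$ in a space-time cylinder
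provided $u_\eps\le-1+\eps^2$ on a fixed neighborhood, in the parabolic boundary,
of the set $\{d\le0\}$.

\subsection{Subflows}
A \emph{subflow} is a relatively closed subset $E$ of an open set in
$M^\circ\times\R$ or $C_\alpha\times\R$ whose characteristic function is a viscosity
subsolution of $v_t=|\nabla v|\operatorname{div}(\nabla v/|\nabla v|)$.
No condition is imposed at the tips. We write $E(t)$ for the time slices and use
the following standard facts, see \cite{BS,Gi}.
\begin{itemize}
\item[(F1)] Suppose the restriction of a smooth $f$ to $E$ has a local maximum at
$(x,t)$ relative to times $\le t$, and $\nabla f\ne0$ there. Then
$f_t\ge D^2f(\tau,\tau)$, where $\tau$ is a unit vector orthogonal to $\nabla f$.
\item[(F2)] If $E(t)$ misses a flat or sufficiently small disc of radius $\rho$, then
$E(t+h)$ misses the concentric disc of radius $\sqrt{\rho^2-4h}$. In particular,
points of $E(t)$ are limits of points of $E(t')$ as $t'\uparrow t$.
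\item[(F3)] Kuratowski limits of subflows are subflows. On the cone, so are their
time translates and parabolic dilates.
\end{itemize}

Given a family of solutions $u_\eps$ with $\eps\to0$, let $E$ be the set of all $(x,t)$ with
$$\limsup_{(\eps,y,s)\to(0,x,t)}u_\eps(y,s)\ge0,$$
and let $F$ be the corresponding set for $-u_\eps$. Both are closed, and every point
lies in one of them. By Lemma \ref{gen}, $u_\eps\le-1+\eps^2$ on compact sets disjoint
from $E$, for small $\eps$.

\begin{proposition}\label{limit}
$E$ and $F$ are subflows. If $u_0<0$ on a compact set $Z\subset M$, then there is a
$t_0>0$ such that, for $0<t\le t_0$ and small $\eps$, $u_\eps(t)\le-1+\eps^2$ near $Z$.
In particular $E(t)$ misses $Z$.
\end{proposition}
\begin{proof}
Lemma \ref{barrier} applies to $d=\dist(\cdot,x_0)-\sqrt{\rho^2-4t}$, also if $x_0$ is
a tip. With Lemma \ref{gen} this gives (F2) and the last two assertions.
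By \cite{BG} it suffices to consider test functions with nonzero gradient or with
vanishing gradient and Hessian. The second case follows from (F2). In the first,
suppose that $f|_E$ has a strict local maximum $0$ at $(x,t)$ and
$f_t<D^2f(\tau,\tau)$. The signed distance $d$ from $\{f=0\}$, positive on $\{f<0\}$,
satisfies $d_t-\Delta d>0$ near $(x,t)$. On the boundary of a small cylinder,
$E\subset\{d\ge2\eta\}$ for some $\eta>0$. The barrier built from $d-\eta$ gives
$(x,t)\notin E$, a contradiction.
\end{proof}

The next two lemmas will also be used after rotation and parabolic dilation.

\begin{lemma}\label{wide}
Let $0<\delta<1$, $T\ge1$, and let $L$ be sufficiently large. If a subflow on $B_{2L}$
misses $\{|\theta|\le\frac\pi2+\delta,\ 1/L\le r\le L\}$ at time $0$, then it misses
$\{|\theta|<\frac\pi2,\ r<2\}$ at all times in $[1/T,T]$.
\end{lemma}
\begin{proof}
By (F2) there is an $\ell\ge2$ such that, if $L\ge2\ell$, the subflow misses the arc
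$\{|\theta|\le\frac\pi2+\frac\delta2,\ r=\ell\}$ during $[0,T]$. Let $\kappa=\delta/2\ell$,
and let $\mu(t)>0$ be smooth with $\mu(0)=\kappa/T$ and $\mu'\ge-\kappa$. The compact sets
$$G_t=\{x_1+\kappa x_2^2\ge\mu(t),\ r\le\ell\}$$
lie in $|\theta|\le\frac\pi2+\frac\delta2$, and $G_0$ is missed if $L$ is large. A first
contact with $G_t$ would occur on the parabola, where (F1) gives
$-\mu'\ge2\kappa/(1+\delta^2)>\kappa$. So there is none. Finally, $\mu$ can be taken
arbitrarily small on $[1/T,T]$.
\end{proof}

In particular, a subflow on $C_\alpha$ which misses a wide open sector at one time
misses it at all later times.

\begin{lemma}\label{narrow}
Let $I=\{|\theta|\le a\}$ be narrow, $c=\frac14\cos a$, and $0<t_0\le\rho^2$. Suppose a
subflow $E$ misses $\partial I\cap\{r\le\rho\}$ during $[0,t_0]$, and $E(0)\cap I$ has
positive distance from the tip. Then $E(t)$ misses $I\cap B_{ct/\rho}$ for $0<t\le t_0$.
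\end{lemma}
\begin{proof}
Let $\rho=1$. On $I$ we have $x_1\ge4cr$. For small $\mu>2\eta>0$ the sets
$$G_t=\{x\in I:\ r\le1,\ \eta(1+t)\le x_1\le\mu+ct+cx_2^2\}$$
are compact and do not reach $r=1$, and $E$ misses $G_0$. A first contact on the line
would give $-\eta\ge0$ by (F1). One on the parabola would give $c\ge2c/(1+4c^2)$.
Both are false. Now let $\eta\to0$.
\end{proof}

On the whole cone we may take $\rho=\sqrt t$, and $E(t)$ then misses $I\cap B_{c\sqrt t}$.

\section{The Law at the Conical Points}
Let $I$ be a closed narrow sector and $0<\beta<\alpha-2\pi$. We call the two open
sectors of angle $\pi+\beta$ which border on $I$ \emph{flanks} of $I$. They may overlap
each other.

\begin{definition}\label{adm}
A subflow $E$ is \emph{admissible} if the following holds at each tip $o$. Whenever $E$
misses a pair of flanks of a closed narrow sector $I$, in some $B_\rho$ and throughout
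an open time interval $J$, each point $(o,t)$ with $t\in J$ has a neighborhood in which
$E$ misses $I$.
\end{definition}

\begin{lemma}\label{closed}
Let $E$ be a Kuratowski limit of admissible subflows $E_k$. If $E(t_0)$ misses a pair
of flanks of $I$ in $B_\rho$, then $E$ misses $I$ near $(o,t)$ for $t_0<t<t_0+h$,
where $h>0$ depends only on $I,\beta,\rho$. In particular, $E$ is admissible.
\end{lemma}
\begin{proof}
For large $k$, $E_k(t_0)$ misses any given compact part of the flanks in $B_\rho$. Let
$\varrho=\sqrt{t-t_0}$ be small. By Lemma \ref{wide}, during
$]t_0+\varrho^2/2,t_0+2\varrho^2[$ the $E_k$ miss, in $B_\varrho$, flanks of a slightly
larger narrow sector. By admissibility and Lemma \ref{narrow}, they miss $I$ in a
neighborhood of $(o,t)$ which is independent of $k$.
\end{proof}

The rest of this section is devoted to the following result.

\begin{proposition}\label{law}
Let $\alpha>2\pi$, $0<\beta<1$, $0<2a\le\pi-\beta$, $a'=a+\pi+\beta$, and
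$$I=\{|\theta|\le a\},\qquad V_\pm=\{a<\pm\theta<a'\}.$$
Let $E$ be associated with a family of solutions in $B_\rho\times J$. Suppose that $E$
misses open sectors containing the closures of $V_\pm$. Assume either
\begin{itemize}
\item[(a)] $\alpha\le4\pi$, or
\item[(b)] $a\le a_0$, for a suitable $a_0=a_0(\alpha,\beta,W)>0$.
\end{itemize}
Then $E$ misses $I$ near each $(o,t)$ with $t\in J$.
\end{proposition}

Enlarging the sector in Definition \ref{adm} slightly and decreasing $\beta$, we deduce:

\begin{corollary}\label{admissible}
If all cone angles are at most $4\pi$, then the subflows $E$ and $F$ of Proposition
\ref{limit} are admissible.
\end{corollary}

\subsection{Descent to the scale $\eps$}\label{descent}
Write $V=V_+$ or $V_-$ in flat coordinates as $\{x_1>-\mu|x_2|\}$, with
$\mu=\tan(\beta/2)$. In a small ball $B_{r_0}$ consider the curves
\begin{equation}\label{hyp}
x_1=2\lambda-\mu\sqrt{x_2^2+\lambda^2}-x_2^2,
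\end{equation}
and let $d$ be negative to the right of them. On such a curve $r$ is comparable to
$\lambda+|x_2|$. The curvature lies between constant multiples of $1+\lambda^2r^{-3}$
and of $1/r$, and it has the sign for which $\Delta d<0$. Let $\lambda$ decrease at a
small fixed speed from a value $\lambda_0$ to $\lambda_1\eps$, and then keep it constant.
Then \eqref{layer} holds if $\delta$ is small and $\lambda_1$ is large. These two numbers
depend only on $\beta$ and $W$.

The closed region $\{d\le0\}$ avoids the tip and exceeds $V$ by an angle $O(r_0)$ at most.
For small $r_0$ it is therefore missed by $E$ initially and on $r=r_0$. Since $\lambda_0$
can be arbitrarily small, we obtain for each compact $J'\subset J$ and small $\eps$
\begin{equation}\label{upper}
u_\eps\le\bar u_V\quad\text{on }B_{r_0}\times J',
\end{equation}
where $\bar u_V$ is the stationary barrier with $\lambda=\lambda_1\eps$.

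As $\eps\to0$, $\bar u_V(\eps x)$ converges to a supersolution $\bar U_V$ of
$\Delta U=W'(U)$ on $C_\alpha$. It is given by the formula of Lemma \ref{barrier} with
$\eps=1$, $b=c(r^2+K^2)^{-3/2}$, and the hyperbola
$x_1=2\lambda_1-\mu\sqrt{x_2^2+\lambda_1^2}$. The construction works for every sector $V$
of angle in $]\pi,\pi+1[$, every small $\delta$ and every large $\lambda_1$.

\subsection{The maximal stationary solution}
Let $\bar U=\min\{1,\bar U_{V_+},\bar U_{V_-}\}$. The solution of \eqref{AC} with $\eps=1$
and initial value $\bar U$ decreases to a stationary solution $U_*$, which is even in
$\theta$. By comparison, $U_*$ dominates every stationary subsolution below $\bar U$, and
also every solution below $\bar U$ which is defined for all $t\in\R$.

Moreover, $U_*$ minimizes the energy among its compactly supported perturbations $U$
with $U_*\le U\le\bar U$. Indeed, a minimizer in this class is a subsolution and hence
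equals $U_*$. Comparing with $\bar U$, we see that the energy of $U_*$ in $B_R$ is $O(R)$.

\begin{lemma}\label{liouville}
Under assumption {\rm(a)}, with $\beta$ sufficiently small, or under assumption {\rm(b)},
we have $U_*\to-1$ as $r\to\infty$ in $I$.
\end{lemma}
\begin{proof}
Suppose not. By Theorem \ref{HT}, some sequence $U_*(R_kx)$, $R_k\to\infty$, has a limit
varifold with mass in $I$. It has no mass in $V_\pm$, so its part in $I$ is stationary
by itself. The mass in $B_\rho$ is $O(\rho)$, and so the monotonicity formula holds with
center $o$. Passing to a tangent cone at infinity and to a diagonal sequence, we may
assume that the varifold consists of rays with directions $\theta_j$ and multiplicities
$m_j$, and still has mass in $I$. The phase is $-1$ on both sides of $I$. By parity,
\begin{equation}\label{two}
\sum_{|\theta_j|\le a}m_j\ge2.
\end{equation}
Let $\ee=|\nabla U_*|^2/2+W(U_*)$. The tensor $\cT=\ee\,g-dU_*\otimes dU_*$ is divergence free.

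\smallskip
\emph{Case} (a). Put $\omega=\alpha/2\in\;]\pi,2\pi]$ and take $|\theta_j|\le\omega$.
On the half cone $0<\theta<\omega$ consider the constant field
$\xi=(\cos\psi,\sin\psi)$ with $\omega-2\pi\le\psi\le0$. On the two boundary rays $U_*$
satisfies the Neumann condition. With the outer normal $\nn$ we thus have
$\cT(\xi,\nn)=\ee\,\xi\cdot\nn\ge0$, because $\xi\cdot\nn$ equals $-\sin\psi$ or
$\sin(\psi-\omega)$. Hence the flux
$$\Phi(\rho)=\int_0^\omega\cT(\xi,\partial_r)(\rho,\theta)\,\rho\,d\theta$$
is nonincreasing in $\rho$.

In the conformal coordinate $w=r^{\pi/\omega}e^{i\pi\theta/\omega}$ the Laplacian of $U_*$
is bounded, so $U_*$ is $C^1$ in $w$. If $\omega<2\pi$, then
$\Phi(\rho)=O(\rho^{2\pi/\omega-1})\to0$ as $\rho\to0$. If $\omega=2\pi$, then $\psi=0$ and
$\nabla U_*=kr^{-1/2}(\cos\frac\theta2,\sin\frac\theta2)+o(r^{-1/2})$ for some real $k$,
which gives $\Phi(0+)=-\pi k^2$. In both cases $\Phi\le0$. Averaging over $R_k<\rho<2R_k$
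and using Theorem \ref{HT} and the symmetry, we find
\begin{equation}\label{balance}
\sum_jm_j\cos(|\theta_j|-\psi)\le0.
\end{equation}
Here every $|\theta_j|$ lies in $[0,a]$ or in $[a',\omega]$; the second interval may be empty.

If $\omega\le a+3\pi/2$, take $\psi=a-\pi/2+\beta/2$. Then every cosine in \eqref{balance}
is positive, a contradiction.

If $\omega>a+3\pi/2$, let $\beta$ be so small that $G=\{a'<|\theta|\le\omega\}$ is wide.
It is a union of sectors $V$ of angle in $]\pi,\pi+1[$ with closure in $G$. For each of
them, Section \ref{descent} with the phases exchanged gives a subsolution which tends to
$1$ at infinity in $V$. For small $\delta$ and large $\lambda_1$ it exceeds $-1$ only where
$\bar U=1$. So it lies below $U_*$, and the only rays outside $I$ are $\theta=\pm a'$.

These rays have multiplicity one. To see this, replace $U_*$ by $\bar U$ in the region
$\{R_k<r<2R_k,\ |\theta-a'|<\iota\}$, interpolating within distance one of the boundary.
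The energy of $\bar U$ there is $(\sigma+o(1))R_k$. The interpolation costs $o(R_k)$ along
the straight sides, where both functions tend to the same well, and $O(\iota R_k)$ along
the arcs. By minimality the multiplicity is at most $1+C\iota$. It is odd, hence one.
With $\psi=0$ and \eqref{two}, the sum in \eqref{balance} is now at least
$2\cos a-2\cos(a+\beta)>0$. This is again a contradiction.

\smallskip
\emph{Case} (b). Use flat coordinates on $|\theta|<\pi/2$. The integral
$$\Phi=\int_\R\cT(\partial_1,\partial_1)(L,x_2)\,dx_2$$
converges and is independent of $L>0$, since $U_*+1$ and $\nabla U_*$ are $O(r^{-3})$ in
closed subsectors of $V_\pm$. By Theorem \ref{HT} and \eqref{two}, $\Phi\ge2\sigma\cos a$.

Suppose this happens for a sequence $a\to0$, and take $L=a^{-1/2}$. The barriers
$\bar U_{V_\pm}$ depend on $a$ only through a rotation. Therefore a subsequence of
$U_*(L+x_1,x_2)$ converges to a solution $U$ on $\R^2$ with $U\le q(C-|x_2|)$. The
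one-dimensional flow starting from this supersolution decreases to a stationary
solution which tends to $-1$ at both ends. Such a solution satisfies $p'^2=2W(p)$ and is
therefore identically $-1$. So $U\equiv-1$. On the line $x_1=L$ the bound
$U_*\le\bar U$ and interior estimates give $|\cT|\le C(1+|x_2|)^{-6}$, uniformly in $a$.
Hence $\Phi\to0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{law}}
In case (a) we may decrease $\beta$, so Lemma \ref{liouville} applies. Choose a closed
narrow sector $I'$ slightly larger than $I$, and $R$ such that $U_*<-\frac12$ on
$I'\setminus B_R$. Let $\ell_\eps(t)$ be the least radius in $[R\eps,r_0]$ at which
$u_\eps(t)\ge-\frac12$ somewhere in $I'$, or $r_0$ if there is none.

By \eqref{upper}, limits of $u_\eps(\eps x,t_\eps+\eps^2t)$, with $t_\eps$ in a compact
subset of $J$, lie below $\bar U$ and hence below $U_*$. Thus $\ell_\eps/\eps\to\infty$
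locally uniformly on $J$. It suffices to show that $\ell_\eps$ is locally bounded below.

Otherwise there is an interval $[t_0,t_1]\subset J$ such that, along a sequence, the
infimum of $\ell_\eps(t)^2/(t-t_0)$ over $]t_0,t_1]$ tends to zero. Choose $t_\eps$ at which
the quotient is at most twice its infimum, and put $\ell=\ell_\eps(t_\eps)$. Then
$\ell^2/(t_\eps-t_0)\to0$, and $\ell_\eps\ge\ell/2$ on $[(t_0+t_\eps)/2,t_\eps]$. The
functions $u_\eps(\ell x,t_\eps+\ell^2t)$ solve \eqref{AC} with parameter $\eps/\ell\to0$.
Their subflow on $C_\alpha\times\R$ misses $\partial I'$, by \eqref{upper}. It misses
$I'\cap B_{1/2}$ for all $t<0$, and it contains a point of $I'$ with $r=1$ at time $0$.
This contradicts Lemma \ref{narrow}, applied from a very negative time.\qed

\section{Cone Angles up to $4\pi$}
\subsection{The cylindrical distance}
Let $\dd$ be the distance of the complete metric $r^{-2}g$. On $C_\alpha$ this is the flat
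cylinder with coordinates $(\log r,\theta)$. We denote the Gauss curvature of $g$ by $\cK$.

\begin{lemma}\label{twopoint}
Let $\phi^{-2}g$ be complete on $\{\phi>0\}$, with distance $\dd_\phi$. Let $E,F$ be subflows
and $\ell$ a smooth function of time. Suppose that $\dd_\phi(x',y')-\ell(t')$, restricted to
$x'\in E(t')$, $y'\in F(t')$ and $t'\le t$, has a local minimum at $(x,y,t)$ with $x\ne y$. Then
$$\ell'(t)\ge\int_\gamma\big(D^2\phi(\nn,\nn)+\cK\phi\big)\phi^{-2}\,dl .$$
Here $\gamma$ is a $\dd_\phi$-minimizing curve from $x$ to $y$, and $\nn$ and $dl$ are its
unit normal and length element for $g$.
\end{lemma}
\begin{proof}
The parallel curve at distance $a$ has weighted length $L(a)=\int j\phi^{-1}dl$, where
$j''=-\cK j$ and $j(0)=1$. The geodesic equation is $j'(0)=\partial_\nn\phi/\phi$. Hence
$-L''(0)$ equals the integral in the statement.

Embed the parallel curves in a smooth family of curves joining arbitrary points $x',y'$
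near $x,y$, and let $\Psi(x',y')$ be their weighted length. Then $\Psi\ge\dd_\phi$ with
equality at $(x,y)$. The two partial gradients of $\Psi$ at $(x,y)$ are nonzero and tangent
to $\gamma$, and the Hessian in the direction $(\nn,\nn)$ is $L''(0)$.

Now $\chi_E+\chi_F-\Psi+\ell$ has a local maximum. After the usual penalization in time we
apply the theorem on sums \cite[Theorem 8.3]{CIL} in normal coordinates. For each $\eta>0$ it
gives limiting parabolic superjets of $\chi_E$ and $\chi_F$ whose gradients are those of
$\Psi$. Their time components $b_1,b_2$ and matrices $X,Y$ satisfy $b_1+b_2\ge-\ell'$ and
$X(\nn,\nn)+Y(\nn,\nn)\le L''(0)+\eta$. The subsolution property gives $b_1\le X(\nn,\nn)$ and
$b_2\le Y(\nn,\nn)$. Thus $-\ell'\le L''(0)$.
\end{proof}

\begin{lemma}\label{avoid}
Let $E,F$ be subflows on $M^\circ$ or $C_\alpha$. Suppose that for some $\rho>0$ they have no
common point in $B_\rho\times[0,T]$ at any tip. Then
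$$\dd(E(T),F(T))\ge e^{-\Lambda T}\dd(E(0),F(0)),$$
where $\Lambda\ge0$ depends only on $M$, and $\Lambda=0$ on $C_\alpha$.
\end{lemma}
\begin{proof}
Take $\phi=r-\eta$ with small $\eta>0$. Near the tips $D^2r\ge0$ and $\cK=0$. Hence
$D^2\phi+\cK\phi g\ge-\Lambda\phi g$ on $\{\phi>0\}$, with $\Lambda$ independent of $\eta$. Let
$\ell(t)=D'e^{-\Lambda't}$ with $0<D'<\dd(E(0),F(0))$ and $\Lambda'>\Lambda$.

The set of $(x,y,t)$ with $t\in[0,T]$, $x\in E(t)$, $y\in F(t)$ and $\dd_\phi(x,y)\le\ell(t)$ is
compact. Indeed, a sequence approaching $r=\eta$ would produce a common point of $E$ and $F$.
On the cone, (F2) and $\dd_\phi\ge\dd$ exclude a sequence with $r\to\infty$. If the set is not
empty, its first time is positive, and equality holds there by (F2). Lemma \ref{twopoint} then
gives $\ell'\ge-\Lambda\ell$, which is false. Finally $\dd_\phi\to\dd$ pointwise as $\eta\to0$.
\end{proof}

\subsection{Pairs of ancient flows}
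Two sets of directions \emph{interlace} if there are four distinct directions, in cyclic
order, which belong to them alternately. Given $D>0$, we call two sets \emph{$\rho$-separated}
at a tip if the directions of their points in $B_\rho$ have distance at least $D/2$ and do not
interlace.

\begin{proposition}\label{ancient}
Let $2\pi<\alpha\le4\pi$, and let $E,F$ be admissible subflows on $C_\alpha\times\R$. Assume that,
for all $s\le t<0$, the sets $E(s)$ and $F(t)$ are $1$-separated and $\dd(E(s),F(t))\ge D$. Then
either one of $E(-1)$, $F(-1)$ is empty, or they lie in two closed sectors which have angles at
least $\pi$ and angular distance at least $D$.
\end{proposition}
\begin{proof}
\emph{Step 1: All times can be compared.} Choose $t_1<0$ such that the directions of the sets
$F(t)\cap B_1$ with $t_1\le t<0$ are $D/4$-dense among those with $t<0$. For $s\le t_1$ and
\emph{every} $t<0$, the directions of $E(s)\cap B_1$ and $F(t)\cap B_1$ then have distance at
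least $D/4$.

Fix such $s$ and $t$. For $t_2<\min\{s,t\}$ put $\lambda^2=(s-t_2)/(t-t_2)$. Lemma \ref{avoid} applies
on $[t_2,s]$ to $E$ and the subflow $s'\mapsto\lambda F\big(t_2+(s'-t_2)/\lambda^2\big)$. It gives
$\dd(E(s),\lambda F(t))\ge D-|\log\lambda|$. As $t_2\to-\infty$ we have $\lambda\to1$. Hence
$$A=\overline{\textstyle\bigcup_{s\le t_1}E(s)}\quad\text{and}\quad
A'=\overline{\textstyle\bigcup_{t<0}F(t)}\quad\text{satisfy}\quad\dd(A,A')\ge D.$$
If $A$ or $A'$ is empty we are done, by Lemma \ref{wide}. Assume that neither is.

\emph{Step 2: $A$ and $A'$ are stationary subflows.} Otherwise, say for $A$, there is a function $f$
such that $f|_A$ has a strict local maximum at some $x$, with $\nabla f\ne0$ and
$D^2f(\tau,\tau)>\eta>0$ on a compact neighborhood $O$ of $x$. Take $x_k\in E(s_k)$ with $s_k\le t_1$
and $x_k\to x$. For large $k$, the maximum of $f(y)+\eta s$ on $E\cap(O\times[s_k-1,s_k])$ is not
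attained on the parabolic boundary. This contradicts (F1).

\emph{Step 3: The directions of $A$ and $A'$ have distance at least $D$.} Let
$D(\lambda)=\dd(A,\lambda A')$, and suppose $D(\lambda)>0$. Dilate both sets so that a minimizing
sequence stays bounded in the cylinder, and pass to the limit. This gives stationary subflows for
which the distance $D(\lambda)$ is attained, and for which none of the numbers $D(\lambda')$ has
decreased. Lemma \ref{twopoint} with $\phi=r$ and constant $\ell$ shows that $D^2r(\nn,\nn)=0$ along
the minimizing curve. So $\nn$ is radial, and the closest points have the same radius. Consequently
$$D(\lambda')^2\le D(\lambda)^2+\log^2(\lambda'/\lambda).$$
Thus the continuous function $D(\lambda)^2$ has derivative zero wherever it is positive, and so it is
constant. Its infimum over $\lambda$ is the squared distance of the directions.

\emph{Step 4: Arms.} By Step 3, $A$ and $A'$ are covered alternately by $2k$ closed sectors, separated
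by angles of at least $D$. We take them minimal and call them arms of $E$ and of $F$. Each arm
contains a point of its flow. Apply Lemma \ref{narrow} to slight enlargements of the narrow arms. It
yields a time $t_3\le t_1$ such that, at every time $t\le t_3$, each narrow arm contains points of its
flow arbitrarily close to the tip. Fix $t<t_3$, and call an arm \emph{occupied} if it contains a point
of its flow in $B_1$ at time $t$. All narrow arms are occupied.

Suppose $I$ is a narrow arm, and let $\beta<\min\{D,\alpha-2\pi\}$. By Lemma \ref{closed}, its flow meets
one of the flanks of $I$ in $B_1$ at time $t$. This point lies in another arm. All arms in between have
angle less than $\pi+\beta-2D$ and so are narrow. We have shown:
\begin{quote}
every narrow arm $I$ has a narrow neighbor $J$ which is followed, on the same side, by an occupied
arm $I'\ne I$.
\end{quote}
Applying this also to $J$, we obtain an occupied arm $J'\ne J$ of the same flow as $J$. The four occupied
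arms $I,J,I',J'$ lie in this cyclic order. So $E(t)$ and $F(t)$ interlace in $B_1$, contrary to assumption.

Hence no arm is narrow. Then $2k\pi<\alpha\le4\pi$, that is, $k=1$. The complement of the arm of $E$ is a
wide open sector, and by Lemma \ref{wide} it is missed by $E$ also after the time $t_1$.
\end{proof}

\subsection{Comparison and convergence}
\begin{theorem}\label{comparison}
Let all cone angles be at most $4\pi$, and let $E,F$ be admissible subflows on
$M^\circ\times\,]0,\infty[$. Suppose there are disjoint compact sets $Z_1,Z_2\subset M$ and a $\tau>0$ with
$E(t)\subset Z_1$ and $F(t)\subset Z_2$ for $0<t\le\tau$. Then $E\cap F=\emptyset$.
\end{theorem}
\begin{proof}
Fix $T>\tau$. For $s,t\ge\tau/4$ let $\Pi(s,t)=s+t+\Lambda_1(s-t)^2$, with $\Lambda_1$ so large that
$\Pi\le2T+1$ implies $|s-t|\le\tau/4$. Only such pairs will be considered. Put
$$D=\min\big\{1,\ e^{-\Lambda(2T+1)}\dd(Z_1\cap M^\circ,Z_2\cap M^\circ)\big\}>0 .$$
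Call $(s,t)$ \emph{$\rho$-good} if $E(s)$ and $F(t)$ are $\rho$-separated at every tip. For small $\rho$, all
pairs with $\min\{s,t\}\le\tau/2$ are $\rho$-good, because near each tip one of the two sets is empty.
The function $\Pi$ increases along the lines $s-t=\text{const}$. So by Lemma \ref{avoid}, if all pairs with
$\Pi<p$ are $\rho$-good, then $\dd(E(s),F(t))\ge D$ for all of them. It therefore suffices to find a $\rho$
for which all pairs with $\Pi<2T$ are $\rho$-good.

Suppose there is none. Take $\rho_k\to0$, and let $p_k<2T$ be the infimum of $\Pi$ over the pairs which are
not $\rho_k$-good. Choose such a pair $(s_k,t_k)$ with $\Pi(s_k,t_k)\le p_k+\rho_k^3$. We may assume that the
failure always occurs at the same tip. Along a subsequence,
$$E_k(s)=\rho_k^{-1}E(s_k+\rho_k^2s)\quad\text{and}\quad F_k(t)=\rho_k^{-1}F(t_k+\rho_k^2t)$$
converge to subflows $E_\infty,F_\infty$ on $C_\alpha\times\R$. These are admissible by Lemma \ref{closed}. We may
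also assume $\nabla\Pi(s_k,t_k)\to(a_1,a_2)$. As $a_1+a_2=2$, we can arrange $a_1>0$ by exchanging the roles of
$E$ and $F$.

If $s\le t<0$, then $a_1s+a_2t<0$. For large $k$, the pairs near $(s,t)$ therefore correspond to $\Pi<p_k$.
Hence $\dd(E_\infty(s),F_\infty(t))\ge D$, and the two sets are $1$-separated. For the absence of interlacing,
note that by (F2) any finite number of points of $E_\infty(s)$ can be approximated by points in a single,
slightly earlier slice of $E_k$; the same holds for $F_\infty(t)$.

Now Proposition \ref{ancient} applies. If $E_\infty(-1)$ is empty, Lemma \ref{wide} shows that
$E_k(0)\cap B_1$ is empty for large $k$, and likewise for $F$. Otherwise the complements of the two sectors are
wide. Lemma \ref{wide} then shows that, for large $k$, $E_k(0)\cap B_1$ and $F_k(0)\cap B_1$ lie in these
sectors enlarged by $D/4$ on each side. In every case $E_k(0)$ and $F_k(0)$ are $1$-separated. This contradicts
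the choice of $(s_k,t_k)$.
\end{proof}

\begin{theorem}\label{main1}
Let all cone angles of $M$ be at most $4\pi$, and let $\varphi\in C(M)$.
\begin{enumerate}
\item[(a)] There is a unique continuous function $v$ on $M^\circ\times\,]0,\infty[$ such that all sets
$\{v\ge c\}$ and $\{v\le c\}$ are admissible subflows and $v(t)\to\varphi$ uniformly as $t\to0$.
\item[(b)] Let $W$ be any potential, $c\in\R$, and $u_0\in C(M,[-1,1])$ with $\sgn u_0=\sgn(\varphi-c)$.
Then the solutions of \eqref{AC} satisfy
$$u_\eps\to\sgn(v-c)\quad\text{locally uniformly on }\{v\ne c\}\text{ as }\eps\to0 .$$
\end{enumerate}
In particular, for all but countably many $c$ the solutions converge almost everywhere in
$M\times\,]0,\infty[$, and the limit is independent of $W$.
\end{theorem}
\begin{proof}
Fix one potential, and let $E_c,F_c$ be the subflows for the initial value $\tanh(\varphi-c)$. They are
admissible by Corollary \ref{admissible}. For $c>c'$, Proposition \ref{limit} and Theorem \ref{comparison} give
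$E_c\cap F_{c'}=\emptyset$. Since $E_c\cup F_c$ is the whole space, $E_c$ decreases and $F_c$ increases with $c$.
Define $v(x,t)=\sup\{c:(x,t)\in E_c\}$. Then $\min\varphi\le v\le\max\varphi$ and
$$\{v\ge c\}=\bigcap_{c'<c}E_{c'},\qquad\{v\le c\}=\bigcap_{c'>c}F_{c'} .$$
These sets are closed, so $v$ is continuous. They are admissible by Lemma \ref{closed}. Proposition \ref{limit},
applied to finitely many levels at a time, gives $v(t)\to\varphi$ uniformly. Uniqueness follows from Theorem
\ref{comparison}.

For (b), let $E,F$ be the subflows for $W$ and $u_0$. By Theorem \ref{comparison}, $E$ misses $\{v\le c'\}$ for
all $c'<c$, and $F$ misses $\{v\ge c'\}$ for all $c'>c$. This is the asserted convergence. Finally, only
countably many of the disjoint sets $\{v=c\}$ can have positive measure.
\end{proof}

The double of a bounded polygon is a flat closed surface whose cone angles are twice the interior angles.
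Solutions of the Neumann problem are the symmetric solutions on the double. Hence:

\begin{corollary}
Theorem {\rm\ref{main1}} holds for the Neumann problem in every bounded polygon, convex or not, with $v$
defined on the double.
\end{corollary}

\section{Cone Angles above $4\pi$}
\begin{theorem}\label{main2}
Let $M$ have a tip of angle $\alpha>4\pi$, and let $W_0$ be a potential. Then there are a potential $W$ and
nonempty open sets $\mathcal U\subset C(M,[-1,1])$ and $O\subset M^\circ\times\,]0,\infty[$ with the following
property. For every $u_0\in\mathcal U$ the solutions of \eqref{AC} converge, locally uniformly on $O$, to $-1$
for $W_0$ and to $+1$ for $W$.

One can take $W=W_0$ outside any given neighborhood of $0$, and $W$ is even if $W_0$ is.
\end{theorem}

The set $\mathcal U$ will be defined by sign conditions on two disjoint compact sets. It therefore contains data
whose interface is a smooth curve avoiding all tips.

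The potential $W$ is obtained by adding a tall narrow spike to $W_0$. Fix a smooth even function $S_0$ which is
positive on $]-1,1[$, zero elsewhere, nonincreasing on $[0,1]$, and satisfies $\int\sqrt{2S_0}=1$. Let
$$W=W_0+S,\qquad S(u)=(N/h)^2S_0(u/h),\qquad\text{so that}\quad\int\sqrt{2S}=N.$$
This is a potential for all $N>0$ and small $h>0$. We shall fix $N$ first and then take $h$ small.

\subsection{The initial data and the flow for $W_0$}
Put $\omega=\alpha/2$ and take $|\theta|\le\omega$. Since $\alpha>4\pi$, we can choose a small $\beta>0$ such that
\begin{equation}\label{exponents}
\nu:=\frac\pi{2(\omega-\pi-4\beta)}\;<\;\nu'-\frac12,\qquad\text{where }\nu':=\frac\pi{\pi+5\beta}.
\end{equation}
Let $2\gamma=\min\{\beta,a_0(\alpha,\beta,W_0)\}$, with $a_0$ from Proposition \ref{law}, and set
$$P=\{|\theta|\le\gamma\}\cup\{|\theta|\ge\pi+3\beta\}.$$
Fix a small $\iota\le\gamma/20$. Let $P_j$ be the set obtained by shrinking both sectors of $P$ by the angle
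$j\iota$ on each side. Fix $r_0\le\iota/4$ such that $B_{3r_0}$ is flat, and a large $L$. We let $\mathcal U$
consist of all $u_0$ which are positive on the closure of $P\cap B_{2r_0}$ in $M$ and negative on
$$\{3\gamma/2\le|\theta|\le\pi+5\beta/2,\ \ r_0/L^2\le r\le r_0\}.$$

Let $t_*=(r_0/L)^2$, and consider the potential $W_0$. By Proposition \ref{limit} and Lemma \ref{wide}, the
hypothesis of Proposition \ref{law}(b) holds with $a=2\gamma$ for times near $t_*$. Hence $u_\eps\to-1$ on
$\{|\theta|\le\gamma\}$ in a neighborhood of $(o,t_*)$. By Lemma \ref{narrow}, this neighborhood can be taken
independent of $u_0\in\mathcal U$.

It remains to choose $W$ such that $u_\eps\to1$ on $P_2\cap B_{r_0}$ for times near $t_*$. For this we construct
a stationary subsolution.

\subsection{The outer subsolution}
For each of the four boundary rays of $P$ take flat coordinates in which the ray is the positive $x_1$-axis and
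$P$ lies below it. In the annulus $R\eps/2\le r\le2r_0$ consider the curve
$$x_2=x_1^2-\iota x_1-8\iota\sqrt{R\eps x_1}.$$
It is convex, with curvature between $c(1+\eps^2r^{-3})$ and $C/r$, uniformly in $R\ge1$. It lies inside $P$,
at an angle of approximately $\iota(1+8\sqrt{R\eps/r})-r$ from the ray.

Apply Lemma \ref{barrier}, with the phases exchanged and $\delta\ll\iota$, to these four curves. For $|z|\ge1$
the standing wave of $W$ is that of $W_0$, shifted by $O(h)$. So the constants in the lemma do not depend on $N$
and $h$. For all large $R$ we obtain a subsolution $u_{\rm out}\le1-c\eps$ on $R\eps\le r\le r_0$ such that
\begin{itemize}
\item on $r=R\eps$: $u_{\rm out}\le1-cR^{-3}$, and $u_{\rm out}\le-1$ outside $P_8$;
\item on $r=64R\eps$: $u_{\rm out}\ge\frac12$ on $P_3$;
\item $u_{\rm out}\le-1$ outside $P_{1/4}$, and $u_{\rm out}\to1$ locally uniformly on $P_2$ as $\eps\to0$.
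\end{itemize}

\subsection{The inner subsolution}
\begin{lemma}\label{inner}
Let $c>0$. For large $R$ there is an $N$ such that, for all small $h$, the equation $\Delta U=W'(U)$ has a
continuous viscosity subsolution $U$ on $\{0<r\le64R\}$ with these properties:
\begin{itemize}
\item $U\ge-1$ and $\sup U<1$;
\item $U\ge1-cR^{-3}$ on $P_8\cap\{r=R\}$;
\item on $r=64R$ we have $U\le\frac12$, and $U=-1$ outside $P_3$.
\end{itemize}
\end{lemma}
\begin{proof}
We glue five functions. Note that $W'\le0$ on $[0,1]$, so harmonic functions with values in $[0,1]$ are
subsolutions. Constants $C_i,c_i$ may depend on $R$, but not on $N$, $h$, or the small radius $\rho$ used below.

\emph{(1) Bumps.} Let $U_1$ be the maximal solution of $\Delta U_1=W_0'(U_1)$ with values in $[0,1]$ in a flat disc
of radius $\iota R$, with zero boundary values. As $W_0''(0)<0$, a small multiple of the first Dirichlet
eigenfunction of a fixed large disc is a subsolution. Translating it, we see that $U_1$ has a fixed positive
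lower bound on the disc of half the radius. There $\Delta(1-U_1)\ge c'(1-U_1)$. So the value at the center is at
least $1-Ce^{-\iota R/C}\ge1-cR^{-3}$ if $R$ is large. We now fix $R$ and use all translates of $U_1$ centered on
$P_8\cap\{r=R\}$. Their discs lie in $P_6$. Where $U_1>h$, it solves the equation for $W$.

\emph{(2) The large sector.} On $\{|\theta-\omega|\le\pi/2\nu,\ r\le R\}\subset P_8$ let
$$U_2=h+\tfrac14(r/R)^\nu\cos\nu(\theta-\omega).$$
This function is harmonic. It equals $h$ on the sides and lies strictly below the bumps on $r=R$.

\emph{(3) The walls.} Fix $\kappa>0$ small. Let $Q$ be a closed set with $P_5\subset Q\subset P_4$ in $B_{65R}$,
bounded by four circular arcs of curvature $2\kappa$ which issue from the tip and bend away from $Q$. Let
$d=-\dist(\cdot,Q)$. Given $s\ge1$, to be fixed below, put $N=2s^2/\kappa$. Solve
$$p''+\kappa p'=W'(p),\qquad p(0)=h,\quad p'(0)=0$$
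backwards. Since $W'(h)<0$, the solution decreases in this direction, and
$$\tfrac12p'^2=W(p)-W(h)+\kappa\int_p^hp'\,du .$$
For $0\le p\le h$ this gives $\frac12p'^2\ge S(p)+c'(h^2-p^2)$. For $-h\le p\le0$ it then gives
$p'^2\ge\kappa N-Ch^2\ge s^2$. So $p$ reaches $-h$ at a point $-\ell_3$, with slope at least $s$. By the same
bounds and dominated convergence, $\ell_3\to0$ as $h\to0$. Put $U_3=p(d)$ on $\{d\ge-\ell_3\}$; in particular
$U_3=h$ on $Q$. For $r>\rho/2$ and small $h$ we have $\Delta d\ge\kappa$ in the layer $-\ell_3\le d<0$. Hence
$U_3$ is a subsolution for $r>\rho/2$.

\emph{(4) A disc around the tip.} Let $Z\subset B_1$ be a small closed disc centered at $(r,\theta)=(\frac12,\omega)$.
Let $G$ be the bounded harmonic function on $B_1\setminus Z$ with $G=1$ on $Z$ and $G=0$ on $r=1$. For $r\le\rho$ put
$$U_4=h+c_1\rho^\nu G(x/\rho),$$
with $c_1$ so small that $U_4<U_2$ on $\rho Z$. By Hopf's lemma, $-\partial_rU_4\ge c_2\rho^{\nu-1}$ on the circle
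$r=\rho$.

To continue $U_4$ outwards, solve $\tilde p''-\tilde p'/\rho=W'(\tilde p)$, starting at the value $-h$ with slope $s$. Then
$$\tfrac12\tilde p'^2=\tfrac12s^2+W(\tilde p)-W(-h)+\rho^{-1}\int_{-h}^{\tilde p}\tilde p'\,du .$$
Hence $s/2\le\tilde p'\le\sqrt{2S(\tilde p)}+O(1)$ as $h\to0$. So $\tilde p$ reaches $h$ after a length
$\ell_4=O(h)$, with a slope $s_+$ satisfying
$$s_+^2\le s^2+2N/\rho+o(1)\le C_1s^2/\rho .$$
Normalize by $\tilde p(0)=h$, and put $U_4=\tilde p(\rho-r)$ for $\rho\le r\le\rho+\ell_4$. This is a subsolution,
because $\Delta(\rho-r)\ge-1/\rho$. It is a subsolution across the circle $r=\rho$ as well if
\begin{equation}\label{slope}
s_+\le c_2\rho^{\nu-1}.
\end{equation}

\emph{(5) The negative phase.} Let $\Omega=\{x\in B_{64R}:\ d<-\ell_3,\ r>\rho+\ell_4\}$, and let $\Gamma$ be the part
of $\partial\Omega$ in $B_{64R}$. Solve $-\Delta w=C_0:=\max_{[-1,1]}|W_0'|$ in $\Omega$, with $w=0$ on $\Gamma$.
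On $r=64R$ prescribe continuous values in $[0,1]$ which vanish on $P_{7/2}$ and equal $1$ outside $P_3$. Then
$U_5=\max\{-1,-h-w\}$ is a subsolution in $\Omega$.

Each of the two components of $\Omega$ lies in a sector of angle $\pi+4\beta<\pi/\nu'$, with axis $\theta_0$, say.
Comparison with $Cr^{\nu'}\cos\nu'(\theta-\theta_0)-C_0r^2/4$ gives $0\le w\le C_2r^{\nu'}$. At each $x\in\Gamma$ the
domain has an exterior disc of radius $c_3r(x)$. The boundary gradient estimate, scaled by $r(x)\ge\rho$, yields
$$w(y)\le C_3\rho^{\nu'-1}|y-x|\quad\text{for $y\in\Omega$ near }x.$$
We now set $s=2C_3\rho^{\nu'-1}$. Then $s_+\le C_4\rho^{\nu'-3/2}$, and by \eqref{exponents} the inequality
\eqref{slope} holds for small $\rho$. We fix such a $\rho$, which determines $s$ and $N$, and take $h$ small.

\emph{Gluing.} Let $U=U_5$ on $\overline\Omega$. Elsewhere let $U$ be the maximum of those among the bumps and
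$U_2,U_3,U_4$ which are defined at the point. Then $U$ is continuous and has the three listed properties.

Consider a point of $B_{64R}$ where $U>-h$. There the maximum is attained by a function which is a subsolution
nearby. Indeed, $U_3<U_4$ in $B_\rho$, and $U_4<U_2$ on $\rho Z$. The function $U_2$ lies below the bumps on $r=R$.
On the sides of the sector in (2), and wherever a bump is at most $h$, the constant $h$ from (3) takes over.

At a point $x\in\Gamma$, one of $U_3,U_4$ increases from $-h$ with slope at least $s$ along a ray from $x$. Along the
opposite ray $U(y)\ge-h-\frac s2|y-x|$. So no smooth function touches $U$ from above at $x$. Hence $U$ is a
subsolution.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Fix $R$, $N$ and $h$ as in Lemma \ref{inner}, with the constant $c$ of the outer subsolution, and define
$$\underline u(x)=\begin{cases}
U(x/\eps),&r\le R\eps,\\
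\max\{U(x/\eps),u_{\rm out}(x)\},&R\eps\le r\le64R\eps,\\
\max\{-1,u_{\rm out}(x)\},&64R\eps\le r\le r_0 .
\end{cases}$$
The inequalities on the two circles show that $\underline u$ is a continuous subsolution of \eqref{AC}. It
satisfies $\underline u\le1-\eps^2$ for small $\eps$, and $\underline u=-1$ outside $P_{1/4}\cup B_{64R\eps}$.

Let $u_0\in\mathcal U$. By Proposition \ref{limit}, $u_\eps\ge\underline u$ on $B_{r_0}$ at any sufficiently small
fixed positive time. Apply (F2) to discs of radius $\iota r_0/8$. It shows that from this time up to
$t_0=(\iota r_0/20)^2$ we have $u_\eps\ge1-\eps^2$ on $P_{1/4}\cap\{r=r_0\}$. By comparison,
$u_\eps\ge\underline u$ up to the time $t_0$. Hence $u_\eps\to1$ locally uniformly on
$(P_2\cap B_{r_0})\times\,]0,t_0[$.

The number $t_0$ is independent of $L$, so we may assume $t_*<t_0$. As $O$ we take the part of a small neighborhood
of $(o,t_*)$ which lies in $\{|\theta|<\gamma/2\}$.\qed

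\begin{remark}\rm
Theorems \ref{main1} and \ref{main2} together show that a closed conic surface has a sharp interface limit which
is independent of the potential if and only if all its cone angles are at most $4\pi$. For larger angles we have
not shown that a limit exists for each individual potential and all data. Cones of higher dimension are not
treated here either.
\end{remark}

\end{document}
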